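\documentclass[prd,a4paper,amssymb,amsmath,nofootinbib]{revtex4}
\usepackage{bm}
\begin{document}
\def\d{{\rm d}}
\def\e{\epsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Ultrarelativistic boost of black rings in an arbitrary direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain in closed form the Aichelburg--Sexl limit of five-dimensional black rings boosted along an arbitrary direction. Closed forms were previously known only for boosts orthogonal or parallel to the ring. We treat the four-parameter doubly spinning vacuum ring, the dipole ring, the static charged ring, and systems of any number of concentric supersymmetric rings. In each case the metric converges as a distribution to an impulsive {\it pp} wave. For each ring, the profile is the Newtonian potential of a weighted ellipse and a uniform elliptic disk, and we express it through complete elliptic integrals of confocal coordinates. This gives the full source of the wave, including its singular part, and proves that the singular set is the ellipse suggested by earlier numerical work. We also classify the limits of the vacuum family at fixed radius. The spin of the two-sphere leaves no independent trace, and all balanced vacuum rings of given energy, radius and orientation produce the same wave.
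\end{abstract}

\maketitle

\section{Introduction}

A black hole boosted to the speed of light at fixed energy becomes an impulsive {\it pp} wave \cite{AS}. Such waves serve as incoming states in studies of black hole production, also in more than four dimensions \cite{EG}. In five dimensions the horizon may be a ring \cite{ERstatic,ER}, and the wave then has an extended source whose shape depends on the direction of the boost.

Ortaggio, Krtou\v{s} and Podolsk\'y \cite{OKP} boosted the static ring and found the profile explicitly for the directions orthogonal and parallel to the ring plane. For other directions they integrated numerically. They argued, inconclusively as they point out, that the wave is singular on an ellipse. Their method was then applied to the singly spinning and supersymmetric rings \cite{OPK} and to the static charged ring \cite{O}, with closed forms again for the two special directions only. These papers leave open the distributional source on the singular set. To our knowledge the doubly spinning rings \cite{PS,MTY,CHT}, the dipole rings \cite{E} and the multi-ring solutions \cite{GG} have not been boosted in any direction.

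Here we solve the problem for all these families and all directions. The main step is an explicit identity that splits the first-order part of the exact metric into the field of a string, the field of a membrane and a gauge term. The gauge term does not survive the boost, and the other two lead to a problem of classical potential theory.

Several ideas come from earlier work. Balasin and Nachbagauer \cite{BN} boosted the source of the Kerr metric in an arbitrary direction and found an elliptic support. The description of thin rings by a linearized string source is developed in \cite{EHNOR}. The reduction of the attraction of an elliptic ring to a cubic equation is due to Gauss \cite{Gauss} (see \cite{Kon} for its potential), and confocal integrals of the type we use are classical \cite{Cha}. We derive the formulas that we need.

Sec.~\ref{sec_rings} lists the metrics, and Sec.~\ref{sec_split} brings them to a common weak-field form. In Sec.~\ref{sec_boost} we take the limit and obtain our main results, Eqs.~(\ref{potential}) and (\ref{closed}). Sec.~\ref{sec_prop} discusses the source, the rings in equilibrium and the comparison with \cite{OKP,OPK}, and Sec.~\ref{sec_concl} concludes. Appendix~\ref{app_ell} contains the elliptic integrals and Appendix~\ref{app_cht} the estimates for the doubly spinning ring. Newton's constant is set to one.

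\section{The black rings}
\label{sec_rings}

Let $\bm\delta$ be the flat metric of $\mathbb R^4$, with coordinates $x_1+ix_2=\eta e^{i\phi}$ and $y_1+iy_2=\xi e^{i\psi}$, and let $\rho^2=\xi^2+\eta^2$. Ring coordinates around the circle $\eta=0$, $\xi=L$ are defined by
\be
 x=\frac{L^2-\rho^2}{\Sigma},\qquad y=-\frac{L^2+\rho^2}{\Sigma},\qquad
 \Sigma=\sqrt{(\rho^2-L^2)^2+4L^2\eta^2},\qquad w\equiv x-y=\frac{2L^2}{\Sigma}.
 \label{xy}
\ee
Here $|x|\le1$ and $y\le-1$, so that $|1+x|,|1+y|\le w\le2|y|$. One has $\xi=L\sqrt{y^2-1}/w$ and $\eta=L\sqrt{1-x^2}/w$. An orthonormal frame of $\bm\delta$ is
\be
 \bm e_x=\frac{L\,\d x}{w\sqrt{1-x^2}},\qquad \bm e_y=\frac{L\,\d y}{w\sqrt{y^2-1}},\qquad
 \bm e_\psi=\xi\,\d\psi,\qquad \bm e_\phi=\eta\,\d\phi .
 \label{frame}
\ee

\subsection{Vacuum rings}

We use the general doubly spinning ring in the form given by Chen, Hong and Teo \cite{CHT}, which is reproduced in Appendix~\ref{app_cht}. Its parameters are $L$ and $0\le\nu\le\mu\le\lambda<1$, with $\mu>0$. It contains the Emparan--Reall ring ($\nu=0$), the static ring ($\nu=0$, $\mu=\lambda$) and the extremal rings ($\nu=\mu$). The conical singularity on the inner disk is absent when $\lambda=2\mu/(1+\mu^2)$, which is the Pomeransky--Sen'kov solution. We shall need the combinations
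\be
 \Lambda=\lambda\,\frac{\mu+\nu}{\mu},\qquad N=\mu+\nu\le\Lambda .
 \label{LN}
\ee

\subsection{Dipole and static charged rings}

With angles of period $2\pi$, the dipole ring \cite{E} reads
\begin{align}
 \d s^2={}&-\frac{F(y)}{F(x)}\left[\frac{D(x)}{D(y)}\right]^{1/3}\left(\d t+\hat CL\,\frac{1+y}{F(y)}\,\d\psi\right)^2\nonumber\\
 &+\frac{L^2F(x)}{w^2}\left[D(x)D(y)^2\right]^{1/3}
 \left[-\frac{G(y)\,\d\psi^2}{F(y)D(y)}-\frac{\d y^2}{G(y)}+\frac{\d x^2}{G(x)}+\frac{G(x)\,\d\phi^2}{F(x)D(x)}\right],
 \label{dipole}
\end{align}
\be
 F(\zeta)=\frac{1+\Lambda\zeta}{1-\Lambda},\quad
 G(\zeta)=(1-\zeta^2)\frac{1+N\zeta}{1-N},\quad
 D(\zeta)=\left(\frac{j-m\zeta}{j+m}\right)^{j},\quad
 \hat C^2=\frac{\Lambda(\Lambda-N)(1+\Lambda)}{(1-N)(1-\Lambda)^3}.
\ee
The parameters $(\lambda,\nu,\mu,N)$ of \cite{E} are our $(\Lambda,N,m/j,j)$. Thus $0\le N\le\Lambda<1$, $0\le m<j$, and $j\in(0,3]$ fixes the dilaton coupling. The ring is extremal for $N=0$. It is balanced when
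\be
 \frac{1-\Lambda}{1+\Lambda}\left(\frac{j+m}{j-m}\right)^j=\left(\frac{1-N}{1+N}\right)^2 .
 \label{balance}
\ee

For $m=0$ and $N=\Lambda$, Eq.~(\ref{dipole}) is the static ring of \cite{OKP}. Its electrically charged version \cite{IU,O} is obtained by multiplying $g_{tt}$ by $\Omega^{-2}$ and the spatial metric by $\Omega$, where
\be
 \Omega=1+\frac{e^2}{1-e^2}\,\frac{\Lambda w}{1+\Lambda x},\qquad e^2<1 .
\ee

\subsection{Supersymmetric rings}

The solutions of Gauntlett and Gutowski \cite{GG} contain any finite number of concentric rings. Each lies on a Hopf circle of radius $L_i$ and has charges $Q_i$ and $q_i>0$. We take $Q_i-q_i^2=2\beta q_i$ with a common $\beta>L_i$, as is required in \cite{GG} for the regularity of biaxially symmetric configurations. Their harmonic functions then obey $L=1-\beta K$ (in their notation). Their Eq.~(8) becomes linear in the $q_i$ and is solved by adding single-ring solutions. The result is
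\be
 \d s^2=-f^2(\d t+\omega)^2+f^{-1}\bm\delta,\qquad f^{-1}=1+2\beta U+\rho^2U^2,\qquad U=\sum_i\frac{q_i}{\Sigma_i},
 \label{susy}
\ee
\be
 \omega=\frac32\sum_iq_i(1+y^{(i)})\,\d\psi^{(i)}-\left(3\beta\rho U^2+\rho^3U^3\right)\bm e_{\rm H}.
\ee
Here $\Sigma_i$, $y^{(i)}$ and $\psi^{(i)}$ refer to the $i$th circle, and $\bm e_{\rm H}$ is the unit one-form along the Hopf fibres. A single term gives the ring of \cite{EEMR}. A term with $L_i=0$, for which $\Sigma_i=\rho^2$ and $y^{(i)}=-1$, describes a central black hole.

\section{Splitting of the metric and convenient coordinates}
\label{sec_split}

Following \cite{OKP}, we write $\d s^2=-\d t^2+\bm\delta+\Delta$ and define boosts by means of the flat part. The boost direction is
\be
 \bm n=\cos\alpha\,\partial_{x_1}+\sin\alpha\,\partial_{y_1},\qquad 0\le\alpha\le\pi/2 .
\ee
By the two rotational symmetries of a ring, this is the general case. We set $z=x_1\cos\alpha+y_1\sin\alpha$ and $z_2=-x_1\sin\alpha+y_1\cos\alpha$, and denote the transverse coordinates by $\bm r=(x_2,y_2,z_2)$. The boosted null coordinates $(u,v)$ are given by
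\be
 t=\frac{\e v-\e^{-1}u}{\sqrt2},\qquad z=\frac{\e v+\e^{-1}u}{\sqrt2},
 \label{boost}
\ee
and the Lorentz factor is $\gamma=(\e+\e^{-1})/2$.

As $\e\to0$ we keep $L$, $L_i$, $j$, $e$ and $\beta$ fixed. We assume that $\Lambda/\e$, $N/\e$, $m/\e$ and $q_i/\e$ have finite limits $p_\Lambda$, $p_N$, $p_m$ and $p_{q_i}$, and that the energy $p=\lim\gamma M$ is positive. Sec.~\ref{sec_class} shows that for vacuum rings this assumption loses no limits.

The coordinates break down at the horizon, so we work in the region
\be
 \mathcal U_\e=\{\e W\le c_0\},\qquad W=\sum_i\Sigma_i^{-1},
\ee
where $c_0$ is a small fixed constant. For one ring $W=w/(2L^2)$, and $\e|y|$ is small on $\mathcal U_\e$. The complement of $\mathcal U_\e$ is a tube of radius $O(\e)$ around each circle, together with a ball of radius $O(\e^{1/2})$ if there is a central black hole. We set $\Delta=0$ there, and show below that this choice is immaterial.

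The limit depends only on the one-form $\Delta_{ti}\d x^i$ and on the spatial tensor
\be
 \bm S=\Delta_{tt}\,\bm\delta+\Delta_{ij}\,\d x^i\d x^j .
\ee
Consider first Eq.~(\ref{dipole}). To first order, $F$, $G/(1-\zeta^2)$ and $D$ equal $1+\Lambda(1+\zeta)$, $1+N(1+\zeta)$ and $1-m(1+\zeta)$. With $\Gamma=\Lambda(1+x)-\frac m3(3+x+2y)$, the diagonal components in the frame (\ref{frame}) are therefore
\begin{align}
 \Delta_{tt}&\simeq(\Lambda+m/3)\,w, & \Delta_{\hat x\hat x}&\simeq\Gamma-N(1+x), & \Delta_{\hat y\hat y}&\simeq\Gamma-N(1+y),\nonumber\\
 && \Delta_{\hat\phi\hat\phi}&\simeq\Gamma+(N-\Lambda+m)(1+x), & \Delta_{\hat\psi\hat\psi}&\simeq\Gamma+(N-\Lambda+m)(1+y).
 \label{first}
\end{align}
The only other component is $\Delta_{t\psi}\simeq-\sqrt{\Lambda(\Lambda-N)}\,L(1+y)$. The sign $\simeq$ means equality up to frame components of size $O(\e^2|y|w)$, uniformly on $\mathcal U_\e$. This error bound follows from Taylor's theorem and $|1+x|,|1+y|\le w\le2|y|$.

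In Appendix~\ref{app_cht} we prove that the doubly spinning ring obeys the same equations, with the same error, for $m=0$ and with $\Lambda$, $N$ given by Eq.~(\ref{LN}). Collecting terms, we find
\be
 \bm S\simeq A\,w\,\bm\delta+N\bm S_1+B\bm S_2,\qquad
 \Delta_{ti}\d x^i\simeq C\,w\chi\,\bm e_\psi,\qquad \chi=\sqrt{\frac{y+1}{y-1}},
 \label{weak}
\ee
where
\be
 \bm S_1=(1+y)\bm\delta+w(\bm e_y^2+\bm e_\psi^2),\qquad
 \bm S_2=(1+x)\bm\delta-(1+y)\bm e_\psi^2-(1+x)\bm e_\phi^2 .
\ee
The constants are
\be
\begin{array}{l|ccc}
 & A & B & C\\ \hline
 \text{vacuum ($m=0$) and dipole rings}\ & \ \Lambda+N+m\ & \ \Lambda-2N-m\ & \ \sqrt{\Lambda(\Lambda-N)}\\
 \text{static charged ring ($N=\Lambda$)} & \ 2\Lambda+3e^2\Lambda/(1-e^2)\ & -\Lambda & 0\\
 \text{supersymmetric ring ($N=0$)} & 3\beta q/L^2 & 0 & 3q/(2L)
\end{array}
\label{table}
\ee
The second row holds because the factor $\Omega$ adds $3(\Omega-1)\bm\delta$ to $\bm S$ at first order.

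For the third row, note that $U=O(\e W)$ and that $\e(1+\rho^2)W$ is bounded on $\mathcal U_\e$. Hence the terms of Eq.~(\ref{susy}) that are nonlinear in the $q_i$ are $O(\e W)$ uniformly, and $O(\e^2)$ at each fixed point. The linear terms give $\bm S=6\beta U\bm\delta$, and they form a sum of expressions (\ref{weak}), one for each ring.

In all cases, then, the cartesian components in the rest frame obey
\be
 |\Delta_{ab}|\le{\rm const}\cdot\e W ,
 \label{bound}
\ee
and Eq.~(\ref{weak}) holds at each point off the circles up to $O(\e^2)$. We write $p_A$, $p_B$, $p_C$ for the limits of $A/\e$, $B/\e$, $C/\e$. The known masses of these solutions all have the form $M=\frac\pi4L^2(2A+B)+O(\e^2)$, so that
\be
 8p=\pi L^2(2p_A+p_B).
 \label{energy}
\ee
For the dipole ring, $LA/4$, $LC/4$ and $LB/4$ are the energy density, momentum density and pressure of the limiting straight string, cf.~Eq.~(3.39) of \cite{E}.

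\section{General boost}
\label{sec_boost}

\subsection{Evaluation of the impulsive limit of the metric}

Let $\bm k=\partial_t-\bm n$. By Eq.~(\ref{boost}), $\Delta_{uu}=\Delta(\bm k,\bm k)/(2\e^2)$. By Eq.~(\ref{weak}), $\Delta(\bm k,\bm k)/\e$ converges almost everywhere to
\be
 h=p_Aw-2p_Cw\chi\,\bm e_\psi(\bm n)+p_N\bm S_1(\bm n,\bm n)+p_B\bm S_2(\bm n,\bm n),
 \label{h}
\ee
or to a sum of such terms if there are several rings. For a smooth compactly supported test function $\varphi(u,v,\bm r)$, we replace the integration variable $u$ by $z$ and get
\be
 \int\Delta_{uu}\,\varphi\,\d u\,\d v\,\d^3r
 =\frac1{\sqrt2}\int\frac{\Delta(\bm k,\bm k)}{\e}\,\varphi\big(\sqrt2\e z-\e^2v,v,\bm r\big)\,\d z\,\d v\,\d^3r .
 \label{test}
\ee

The function $W$ is $O(\rho^{-2})$ at infinity. It diverges as the inverse distance from each circle, and as $\rho^{-2}$ at a central black hole. It is therefore integrable over $z\in\mathbb R$ and $\bm r$ in any compact set, {\em including sets that meet the projection of the ring}. By Eq.~(\ref{bound}), dominated convergence applies to Eq.~(\ref{test}).

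Every other boosted component of $\Delta$ carries at most one factor $\e^{-1}$. After the same change of variable, its integral against $\varphi$ is $O(\e)$. Finally, the complement of $\mathcal U_\e$ has volume $O(\e^2)$. Filling it with any stationary tensor with bounded rest-frame components would change these integrals by $O(\e)$.

The metric thus converges, as a distribution on the whole of Minkowski space, to
\be
 \d s^2=2\,\d u\,\d v+\d\bm r^2+H(\bm r)\,\delta(u)\,\d u^2,\qquad
 H=\frac1{\sqrt2}\int_{-\infty}^{+\infty}h\,\d z .
 \label{pp}
\ee
For the singly spinning vacuum ring, $h/2$ is the integrand in Eq.~(3.14) of \cite{OPK}.\footnote{There, and in the corresponding formula of \cite{OKP}, the factor $\cos\alpha$ multiplying $x_2^2/\eta^2$ should read $\cos^2\alpha$, since $\bm e_\phi(\bm n)=-x_2\cos\alpha/\eta$. The misprint has no effect for $\alpha=0,\pi/2$.}

\subsection{The profile function as a Newtonian potential}

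We now remove a total derivative from $h$. Define $\ell=\log[(1-y)/(1-x)]$ and the vector fields
\be
 \bm V_1=\tfrac12\left[(1+x)\,\xi\partial_\xi+(1+y)\,\eta\partial_\eta\right],\qquad
 \bm V_2=\tfrac12\left[(1-e^{-\ell})\,\xi\partial_\xi-\ell\,\eta\partial_\eta\right].
\ee
We claim that
\be
 \bm S_1=\pounds_{\bm V_1}\bm\delta,\qquad
 \bm S_2=\pounds_{\bm V_2}\bm\delta+\frac w2\left[(1-\chi^2)\,\d\xi^2+(1+\chi^2)\,\bm e_\psi^2\right]+\ell\,(\d\eta^2+\bm e_\phi^2).
 \label{gauge}
\ee

To check this, put $\mathcal Q=(1-x^2)(y^2-1)=w^2-(1-xy)^2$. Differentiating Eq.~(\ref{xy}) gives
\be
 \eta\partial_\eta y=-\xi\partial_\xi x=\frac{\mathcal Q}{w},\qquad
 \eta\partial_\eta x=-\frac{(1-x^2)(1-xy)}{w},\qquad
 \xi\partial_\xi y=-\frac{(y^2-1)(1-xy)}{w}.
\ee
It follows that $w\,\bm e_y=-(1-xy)\,\d\xi+\sqrt{\mathcal Q}\,\d\eta$, $\xi\partial_\xi\ell=1+y$ and $\eta\partial_\eta\ell=-(1+x)$. The orthonormal components of the two Lie derivatives are then
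\be
\begin{array}{c|ccccc}
 & \xi\xi & \eta\eta & \xi\eta & \hat\psi\hat\psi & \hat\phi\hat\phi\\ \hline
 \pounds_{\bm V_1}\bm\delta\ & \ 1+x-\mathcal Q/w\ & \ 1+y+\mathcal Q/w\ & \ -(1-xy)\sqrt{\mathcal Q}/w\ & 1+x & \ 1+y\\
 \pounds_{\bm V_2}\bm\delta & \ (1-xy)/(1-y)\ & 1+x-\ell & 0 & \ w/(1-y)\ & -\ell
\end{array}
\ee
Since $(1-\chi^2)/2=1/(1-y)$ and $(1+\chi^2)/2=-y/(1-y)$, this proves Eq.~(\ref{gauge}).

The remaining terms are potentials in $\mathbb R^4$. Let $\mathcal D$ be the distance between the field point and a source point in the plane $\eta=0$. For a source point at angle $\psi'$ on the circle, the Poisson kernel gives $\mathcal D^{-2}=\Sigma^{-1}\sum_{l\in\mathbb Z}\chi^{|l|}e^{il(\psi-\psi')}$. Hence
\be
 \frac{L^2}{\pi}\oint\frac{\d\psi'}{\mathcal D^2}\left\{1,\ \bm e_{\psi'},\ \bm e_{\psi'}^2\right\}
 =\left\{w,\ w\chi\,\bm e_\psi,\ \frac w2\left[(1-\chi^2)\,\d\xi^2+(1+\chi^2)\,\bm e_\psi^2\right]\right\}.
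\ee
Integrating the first of these relations over the radius of the circle yields
\be
 \frac1\pi\int_{\rm disk}\frac{\d^2y'}{\mathcal D^2}
 =\int_0^{L^2}\frac{\d a}{\sqrt{(a+\eta^2-\xi^2)^2+4\xi^2\eta^2}}
 =\log\frac{L^2+\eta^2-\xi^2+\Sigma}{2\eta^2}=\ell .
\ee
We also have $\bm e_{\psi'}(\bm n)=-\sin\alpha\sin\psi'$ and $(\d\eta^2+\bm e_\phi^2)(\bm n,\bm n)=\cos^2\alpha$. Equation~(\ref{h}) thus becomes
\be
 h=\frac{L^2}{\pi}\oint\frac{\tau(\sin\alpha\sin\psi')}{\mathcal D^2}\,\d\psi'
 +\frac{p_B\cos^2\alpha}{\pi}\int_{\rm disk}\frac{\d^2y'}{\mathcal D^2}
 +2\,\partial_z\big[\bm n\cdot(p_N\bm V_1+p_B\bm V_2)\big],
\ee
with
\be
 \tau(\zeta)=p_A+2p_C\,\zeta+p_B\,\zeta^2 .
\ee

Along a line with $x_2\ne0$, the fields $\bm V_1$ and $\bm V_2$ are smooth and $O(\rho^{-1})$, so the last term integrates to zero. In the other terms we use $\int\mathcal D^{-2}\d z=\pi/R$, where $R$ is the transverse distance. Put
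\be
 b=L\cos\alpha,\qquad c=L\sin\alpha,\qquad
 R(\bm\sigma)^2=x_2^2+(y_2-L\sigma_2)^2+(z_2-b\sigma_1)^2,
\ee
where $L\bm\sigma$ is the source point in the $(y_1,y_2)$ plane. On the circle, $\bm\sigma=(\cos\psi,\sin\psi)$. We arrive at
\be
 H=\frac{L^2}{\sqrt2}\left[\oint\frac{\tau(\sin\alpha\sin\psi)}{R}\,\d\psi
 +p_B\cos^2\alpha\int_{|\bm\sigma|\le1}\frac{\d^2\sigma}{R}\right].
 \label{potential}
\ee
Both sides are locally integrable and agree for $x_2\neq0$, so they define the same distribution.

\subsection{Closed form of the profile function}

Assume $x_2\ne0$ and define
\be
 Z(s)=\frac{x_2^2}{s}+\frac{y_2^2}{s+L^2}+\frac{z_2^2}{s+b^2},\qquad
 P(s)=s(s+L^2)(s+b^2)\,[1-Z(s)]=\prod_{i=1}^3(s-s_i).
 \label{cubic}
\ee
Since $P(0)\le0\le P(-b^2)$ and $P(-L^2)\le0$, the roots are real and can be ordered as
\be
 s_1>0\ge s_2\ge-b^2\ge s_3\ge-L^2
\ee
(degenerate cases follow by continuity). They are the confocal ellipsoidal coordinates of $\bm r$.

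For $\kappa>0$ one has $R^{-1}=\sqrt{\kappa/\pi}\int_0^\infty s^{-3/2}e^{-\kappa R^2/s}\,\d s$. A Gaussian integration over $\bm\sigma$ then gives
\be
 \int_{\mathbb R^2}\frac{e^{-\kappa|\bm\sigma|^2}}{R}\left\{1,\sigma_2,\sigma_2^2\right\}\d^2\sigma
 =\sqrt{\frac\pi\kappa}\int_0^\infty\frac{e^{-\kappa Z(s)}\,\d s}{\sqrt{s(s+L^2)(s+b^2)}}
 \left\{1,\ \bar\sigma,\ \bar\sigma^2+\frac{s}{2\kappa(s+L^2)}\right\},
 \label{gaussian}
\ee
where $\bar\sigma=Ly_2/(s+L^2)$.

The left side is one half of the Laplace transform, in $T=|\bm\sigma|^2$, of the angular integrals over the circles $|\bm\sigma|^2=T$. On the right side, $\sqrt{\pi/\kappa}\,e^{-\kappa Z}$ is the transform of $(T-Z)_+^{-1/2}$, and the same expression divided by $2\kappa$ is the transform of $(T-Z)_+^{1/2}$. The function $Z$ decreases from $\infty$ to $0$ with $Z'\neq0$, so both inverse transforms are continuous for $T>0$. They therefore agree for every $T>0$. Setting $T=1$, and separately integrating the first entry over $0<T<1$, we obtain
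\begin{align}
 \oint\frac{\d\psi}{R}\left\{1,\sin\psi,\sin^2\psi\right\}
 &=2\int_{s_1}^\infty\frac{\d s}{\sqrt P}\left\{1,\ \bar\sigma,\ \bar\sigma^2+\frac{s(1-Z)}{s+L^2}\right\},\\
 \int_{|\bm\sigma|\le1}\frac{\d^2\sigma}{R}&=2\int_{s_1}^\infty\frac{\d s}{\sqrt P}\,(1-Z).
\end{align}
Because $s\sin^2\alpha+(s+L^2)\cos^2\alpha=s+b^2$, Eq.~(\ref{potential}) turns into
\be
 H=\sqrt2\,L^2\int_{s_1}^\infty\frac{\d s}{\sqrt P}\left[p_A+\frac{2p_C\,cy_2}{s+L^2}+p_B\,Y(s)\right],\qquad
 Y=\frac{c^2y_2^2+P/s}{(s+L^2)^2}.
\ee

To remove the double pole of $Y$, we use two identities that follow by inserting the two forms of $P$ from Eq.~(\ref{cubic}):
\begin{align}
 L^2Y&=-s+\frac{c^2y_2^2}{s+L^2}-\frac{b^2x_2^2}{s}+2\sqrt P\,\frac{\d}{\d s}\frac{\sqrt P}{s+L^2},\\
 s&=s_3+\frac{(s_1-s_3)(s_2-s_3)}{s-s_3}+2\sqrt P\,\frac{\d}{\d s}\frac{\sqrt P}{s-s_3}.
\end{align}
After substituting the second into the first, the derivative terms contribute the boundary values of $\sqrt P\,[(s+L^2)^{-1}-(s-s_3)^{-1}]$. These vanish at $s_1$ and at infinity. The remaining integrals are given in Appendix~\ref{app_ell}. With
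\be
 d=s_1-s_3,\qquad k^2=\frac{s_2-s_3}{d},\qquad a_0=-\frac{s_3}{d},\qquad a_1=-\frac{s_3+L^2}{d},\qquad
 \mathcal P(a)=\frac{\Pi(a,k)-K(k)}{a},
\ee
the final result is
\be
 H=\frac{2\sqrt2}{\sqrt d}\left[(p_AL^2-p_Bs_1)K(k)+p_B\,d\,E(k)
 +\frac{cy_2\,(2p_CL^2+p_B\,cy_2)}{d}\,\mathcal P(a_1)-\frac{p_B\,b^2x_2^2}{d}\,\mathcal P(a_0)\right].
 \label{closed}
\ee
It extends by continuity to the points of the plane $x_2=0$ that do not lie on the projected ring.

{\em For every $\alpha\in[0,\pi/2]$, each single ring of Sec.~\ref{sec_rings} therefore tends to the impulsive wave (\ref{pp}) with the profile (\ref{closed}), whose constants are given by Eq.~(\ref{table}).} For several supersymmetric rings, $H$ is the sum of these profiles, each with its own radius, angle and transverse axes. A central black hole contributes $6\beta p_{q_0}/\rho^2$ to $h$. It thus adds the Aichelburg--Sexl term $8p_0/(\sqrt2\,|\bm r|)$ to $H$, where $p_0=3\pi\beta p_{q_0}/4$ is its energy.

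\section{Properties of the solution}
\label{sec_prop}

\subsection{The Ricci tensor and the singular set}

The only Ricci component of the metric (\ref{pp}) is $R_{uu}=-\frac12\delta(u)\nabla^2H$. Let $\bm r(\psi)=(0,L\sin\psi,b\cos\psi)$ be the projected ring. For $\alpha<\pi/2$, Eq.~(\ref{potential}) gives, as an identity between distributions on all of space,
\be
 R_{uu}=\sqrt2\,\pi\,\delta(u)\left[L^2\oint\tau(\sin\alpha\sin\psi)\,\delta^3\big(\bm r-\bm r(\psi)\big)\,\d\psi
 +p_B\cos\alpha\;\delta(x_2)\,\Theta\!\left(1-\frac{y_2^2}{L^2}-\frac{z_2^2}{b^2}\right)\right].
 \label{ricci}
\ee
The second term is the remnant of the conical singularity, and it is uniform for every direction. In Eq.~(\ref{closed}) it corresponds to the last term, which behaves as $-\sqrt2\pi p_B\cos\alpha\,|x_2|$ near the interior of the disk.

For $\alpha=\pi/2$ the disk term is absent, and the source is a rod:
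\be
 R_{uu}=2\sqrt2\,\pi L^2\,\frac{\tau(y_2/L)}{\sqrt{L^2-y_2^2}}\,\Theta(L-|y_2|)\,\delta(x_2)\,\delta(z_2)\,\delta(u).
\ee
For all $\alpha$, Eq.~(\ref{energy}) gives $(8\pi)^{-1}\int R_{uu}\,\d u\,\d^3r=\sqrt2\,p$, as it should for a wave of energy $p$.

For vacuum and dipole rings the weight can be written as
\be
 \tau(\zeta)=\left(\sqrt{p_\Lambda}+\zeta\sqrt{p_\Lambda-p_N}\right)^2+(p_N+p_m)(1-\zeta^2),
\ee
which is positive for $|\zeta|<1$. The other two rows of Eq.~(\ref{table}) also give $\tau>0$, using $\beta>L$ in the last one. The disk potential in Eq.~(\ref{potential}) is bounded. Hence for $\alpha<\pi/2$ {\em the profile diverges at every point of the ellipse $x_2=0$, $y_2^2/L^2+z_2^2/b^2=1$, and nowhere else.} At a small distance $\varrho$ from $\bm r(\psi)$,
\be
 H\sim-\frac{\sqrt2\,L\,\tau(\sin\alpha\sin\psi)}{\sqrt{1-\sin^2\alpha\sin^2\psi}}\,\log\varrho .
 \label{log}
\ee
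This proves the expectation of \cite{OKP}.

\subsection{Rings in equilibrium}

Balanced vacuum rings have $\Lambda=2N/(1+\mu^2)$, and Eq.~(\ref{balance}) gives $p_\Lambda=2p_N+p_m$ for balanced dipole rings. Thus $p_B=0$ for all balanced rings, including the supersymmetric ones, and
\be
 H=\frac{8\sqrt2\,p}{\pi\sqrt d}\left[K(k)+\varsigma\,\frac{cy_2}{d}\,\mathcal P(a_1)\right],\qquad \varsigma=\frac{2p_C}{p_A}.
 \label{balanced}
\ee
For vacuum rings $\varsigma=2\sqrt2/3$, and for supersymmetric rings $\varsigma=L/\beta<1$. For dipole rings $\varsigma^2=1-p_N^2/(3p_N+2p_m)^2$. Unless $\alpha=0$, the wave therefore retains a record of the dipole charge.

The source of Eq.~(\ref{balanced}) is an ellipse of eccentricity $\sin\alpha$ with weight $(1+\varsigma\sin\alpha\sin\psi)\,\d\psi$. For extremal dipole rings $\varsigma=1$, and this weight is the time element of a Kepler orbit with eccentric anomaly $\psi+\pi/2$. Their profile is exactly the potential of the ring considered by Gauss \cite{Gauss}.

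\subsection{All limits of the vacuum family at fixed radius}
\label{sec_class}

Take any family of vacuum rings with fixed $L$ and $\gamma M\to p$, and make no other assumption. In the notation of Appendix~\ref{app_cht}, the mass is \cite{CHT}
\be
 M=\frac{3\pi L^2}{4}\,\frac{\Lambda}{(1-\lambda)(1-\nu)}\,\frac{\mu\Phi}{\Psi}.
\ee
Since $\mu\Phi-\Psi=\nu(\lambda-\mu)(1-\mu)\ge0$ and $\Psi>0$, we have $M\ge\frac34\pi L^2\Lambda$. Hence $\lambda$, $\mu$ and $\nu$ are all $O(\e)$, and $\Lambda/\e\to p_\Lambda=8p/(3\pi L^2)$.

As $0<N\le\Lambda$, every sequence $\e\to0$ has a subsequence on which $N/\e$ converges to some $p_N\in[0,p_\Lambda]$, and Sec.~\ref{sec_boost} applies to it. Different values of $p_N$ give different sources, because $p_B=p_\Lambda-2p_N$. So {\em the limit exists if and only if $N/\e$ converges, and for given $(p,L,\alpha)$ the possible limits are labelled by $p_N\in[0,p_\Lambda]$.}

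The ratio $\nu/\mu$, which measures the spin of the two-sphere, enters only through $\Lambda$ and $N$. For Pomeransky--Sen'kov rings, extremal or not, the limit always exists and equals Eq.~(\ref{balanced}) with $\varsigma=2\sqrt2/3$.

\subsection{Asymptotic behaviour and the two special boosts}

Expanding Eq.~(\ref{potential}) for large $r=|\bm r|$ gives
\begin{align}
 H=\frac{\pi L^2}{\sqrt2}\bigg\{&\frac{2p_A+p_B}{r}+\frac{2p_C\,cy_2}{r^3}
 +\frac{L^2}{2r^5}\Big[p_A+\frac{p_B}{4}(1+2\sin^2\alpha)\Big](3y_2^2-r^2)\nonumber\\
 &+\frac{b^2}{2r^5}\Big[p_A+\frac{p_B}{4}\Big](3z_2^2-r^2)+O(r^{-4})\bigg\}.
\end{align}
For $\alpha=0$ and $\alpha=\pi/2$ this reproduces Eqs.~(4.8) and (5.9) of \cite{OPK} through quadrupole order.

The closed form can also be tested directly on the symmetry axes of these two boosts. There $k=0$ and $\mathcal P(a)=\frac{\pi}{2a}[(1-a)^{-1/2}-1]$, and Eq.~(\ref{closed}) gives
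\begin{align}
 H&=\sqrt2\,\pi\left[\frac{p_AL^2}{\sqrt{L^2+x_2^2}}+p_B\Big(\sqrt{L^2+x_2^2}-|x_2|\Big)\right]
 &&(\alpha=0,\ y_2=z_2=0),\\
 H&=\sqrt2\,\pi\left[\frac{L^2\,\tau(y_2/L)}{\sqrt{y_2^2-L^2}}-\frac{2p_CLy_2+p_By_2^2}{|y_2|}\right]
 &&(\alpha=\pi/2,\ x_2=z_2=0,\ |y_2|>L).
\end{align}
For the static ring, $p_A=-2p_B=16p/(3\pi L^2)$ and $p_C=0$. These two expressions, and Eq.~(\ref{log}) at $\alpha=0$, then agree with the corresponding expansions in \cite{OKP}.

\section{Conclusions}
\label{sec_concl}

For all the rings considered, and for every direction, the ultrarelativistic limit is given by the single formula (\ref{closed}). Apart from the radius and the orientation, it depends only on the energy density, momentum density and pressure of the ring. Convergence holds across the singular set, so the source is determined completely, including the rim and the rod that were left open in \cite{OKP}.

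We have kept the radius fixed, and we have taken the limit of the metric outside a shrinking neighbourhood of the horizons. Equation~(\ref{ricci}) is the Ricci tensor of that limit. Vacuum solutions with several horizons have not been treated. The argument of Sec.~\ref{sec_boost} would apply to them once the bound (\ref{bound}) and the first-order form (\ref{weak}) are verified. The explicit profiles also provide initial data for extending the search for apparent horizons in collisions of circular sources \cite{YS} to tilted, rotating rings.

\appendix

\section{Elliptic integrals}
\label{app_ell}

With $\Delta_\theta=\sqrt{1-k^2\sin^2\theta}$, our conventions are
\be
 K=\int_0^{\pi/2}\frac{\d\theta}{\Delta_\theta},\qquad E=\int_0^{\pi/2}\Delta_\theta\,\d\theta,\qquad
 \Pi(a,k)=\int_0^{\pi/2}\frac{\d\theta}{(1-a\sin^2\theta)\Delta_\theta}.
\ee
The function $\mathcal P(a)=\int_0^{\pi/2}\sin^2\theta\,[(1-a\sin^2\theta)\Delta_\theta]^{-1}\d\theta$ is regular for all $a<1$, including $a=0$. The substitution $s-s_3=d/\sin^2\theta$ gives $|\d s|/\sqrt P=2\,\d\theta/(\sqrt d\,\Delta_\theta)$. Hence, for any $s_*<s_1$,
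\be
 \int_{s_1}^\infty\frac{\d s}{\sqrt P}=\frac{2K}{\sqrt d},\qquad
 \int_{s_1}^\infty\frac{d\,(s_2-s_3)}{(s-s_3)\sqrt P}\,\d s=2\sqrt d\,(K-E),\qquad
 \int_{s_1}^\infty\frac{\d s}{(s-s_*)\sqrt P}=\frac{2}{d^{3/2}}\,\mathcal P\!\left(\frac{s_*-s_3}{d}\right).
\ee

\section{The doubly spinning ring}
\label{app_cht}

\subsection{The metric}

We take Eqs.~(3.1)--(3.4) of \cite{CHT}, reverse both angles, and replace their scale $\varkappa$ by $\tilde L^2=2\varkappa^2/(1-\mu\nu)=L^2/[(1-\mu)(1-\nu)]$. This gives
\begin{align}
 \d s^2={}&-\frac{\mathcal H(y,x)}{\mathcal H(x,y)}(\d t+\omega_\psi\d\psi+\omega_\phi\d\phi)^2
 +\frac{\mathcal F(y,x)\,\d\phi^2-\mathcal F(x,y)\,\d\psi^2-2\mathcal J\,\d\psi\,\d\phi}{\mathcal H(y,x)}\nonumber\\
 &+\frac{L^2(1-\mu)\mathcal H(x,y)}{(1-\lambda)\Phi\Psi w^2}\left[\frac{\d x^2}{(1-x^2)g(x)}+\frac{\d y^2}{(y^2-1)g(y)}\right].
\end{align}
Here $g(\zeta)=(1+\mu\zeta)(1+\nu\zeta)$. We use the abbreviations $\lambda_1=\lambda-\mu$, $\lambda_2=1-\lambda\mu$ and
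\be
 \Phi=\lambda_2-\nu\lambda_1,\qquad \Psi=\mu\lambda_2-\nu\lambda_1,\qquad
 \Xi=\mu\lambda_2+\nu\lambda_1,\qquad \Upsilon=\mu\lambda_2+\nu^2\lambda_1 .
\ee
The metric functions are
\begin{align}
 \mathcal H(x,y)={}&\Phi\Psi+\nu\lambda_1(1+\lambda)\Phi+\nu\Psi\Xi x^2y^2+\nu N\lambda_1\lambda_2(1-\lambda\mu x^2y^2)
 +\lambda N(\lambda_2-\nu\lambda_1xy)(\lambda_2x+\nu\lambda_1y),\nonumber\\
 \mathcal F(x,y)={}&\frac{\tilde L^2(y^2-1)}{\mu\nu\Phi w^2}\left[(1-x^2)g(x)\mathcal A(y)-\nu g(y)\mathcal B(x)\right],\nonumber\\
 \mathcal A(\zeta)={}&\mu(1-\lambda^2)\Upsilon^2-N\lambda_2(1+\nu\zeta)(\Psi\Xi-\lambda\mu\lambda_1\Upsilon),\nonumber\\
 \mathcal B(\zeta)={}&\lambda_1\lambda_2\left[\lambda\lambda_2N^2+\Upsilon(N-\mu\nu\zeta)\zeta\right]
 +\left[\Psi\Xi+\lambda\mu\Phi(\Phi-1)(\Phi-\Psi+\Xi)\right](1+N\zeta)\zeta^2\nonumber\\
 &+\mu\nu\Phi(\Psi\Xi-\lambda\mu N\lambda_1\lambda_2)\zeta^4,\nonumber\\
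 \mathcal J={}&\frac{\tilde L^2N\sqrt{\nu\lambda_1\lambda_2}}{\Phi w}\,(1-x^2)(1-y^2)
 \big[\Phi\Psi+\nu\lambda_1(1+\lambda)\Phi-\nu\Psi\Xi xy\nonumber\\
 &+\nu N\lambda_1\lambda_2(1+\lambda x+\lambda y+\lambda\mu xy)\big],\nonumber\\
 \omega_\psi={}&\frac{\tilde LN(1+y)}{\mathcal H(y,x)}\sqrt{\frac{\lambda\lambda_1\lambda_2(1+\lambda)\Phi\Xi}{(1-\lambda)\Psi}}
 \left\{\Phi(1+\nu x^2y)+\nu(1-\mu)[1+\lambda x-xy(x+\lambda)]\right\},\nonumber\\
 \omega_\phi={}&\frac{\tilde LN(1-x^2)y}{\mathcal H(y,x)}\sqrt{\nu\lambda(1-\lambda^2)\Phi\Psi\Xi}.
\end{align}
By Eqs.~(4.1) and (4.2) of \cite{CHT}, our choice of $L$ makes the components in the frame (\ref{frame}) equal to their Minkowski values at infinity, $x=y=-1$.

\subsection{Uniform expansion}

Let $\lambda=O(\e)$ and $\vartheta=\nu/\mu\in[0,1]$, so that $\Lambda=\lambda(1+\vartheta)$ and $\Lambda-N=\lambda_1(1+\vartheta)$. All estimates below are uniform in $\vartheta$, in $\mu\le\lambda$ and on $\mathcal U_\e$, where $\e|y|$ is small. The quantities $\Phi$, $\Upsilon/\mu$ and $\Psi\Xi/\mu^2$ are $1+O(\e^2)$, and $\Psi/\mu=1-\vartheta\lambda_1+O(\e^2)$. It follows that
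\be
 \mathcal H(x,y)=\mu\left[1+\Lambda x+O(\e^2y^2)\right],\qquad
 \mathcal H(y,x)=\mu\left[1+\Lambda y+O(\e^2y^2)\right].
\ee

Next, $\mathcal A/\mu^3$ is a polynomial in $(\lambda,\mu,\vartheta,\zeta)$. It vanishes at $\vartheta=0$, because $\lambda_2-\lambda\lambda_1=1-\lambda^2$. Thus $\mathcal A/(\nu\mu^2)$ is also a polynomial, which defines $\mathcal F$ at $\nu=0$. For $\zeta=x$ or $\zeta=y$ we find
\be
 -\frac{\mathcal A(\zeta)}{\nu\mu^2}=1+N\zeta+O(\e^2),\qquad
 \frac{\mathcal B(\zeta)}{\mu^2}=(\Lambda-N)\zeta+\zeta^2g(\zeta)+O\big(\e^2(1+\zeta^2)\big).
\ee
In $\mathcal F(y,x)$ the large terms $y^2g(y)$ cancel up to $O(\e^2y^2)$, and we obtain
\be
 -\frac{\mathcal F(x,y)}{\mu\xi^2}=1+N+\Lambda x+Ny+O(\e^2y^2),\qquad
 \frac{\mathcal F(y,x)}{\mu\eta^2}=1+N+Nx+\Lambda y+O(\e^2y^2).
\ee

Leave aside for the moment the terms containing $\omega_\psi$, $\omega_\phi$ and $\mathcal J$. The expansions above then give the five diagonal components (\ref{first}), with $m=0$ and with errors $O(\e^2y^2)$. For $|y|\ge2$ we have $|y|\le2w$, so these errors are $O(\e^2|y|w)$. For $|y|\le2$ they are smooth functions of $(\lambda,\mu,\vartheta,x,y)$ that vanish to second order in $(\lambda,\mu)$, so their first derivatives in $x$ and $y$ are $O(\e^2)$. They also vanish at $x=y=-1$, and are therefore $O(\e^2w)$.

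Finally, the explicit expressions give
\be
 \frac{\omega_\psi}{\xi}=-\sqrt{\Lambda(\Lambda-N)}\,w\chi\,[1+O(\e|y|)],\qquad
 \frac{\omega_\phi}{\eta}=O(\e^2|y|w),\qquad
 \frac{\mathcal J}{\xi\eta\,\mathcal H(y,x)}=O(\e^2|y|w).
\ee
The terms quadratic in $\omega_\psi$ and $\omega_\phi$ are $O(\e^2|y|w)$ as well. This proves Eqs.~(\ref{first}) and (\ref{weak}) for the doubly spinning ring.

\end{document}
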